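\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
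\newcommand{\bd}{\mathbf{d}}
\newcommand{\cK}{\mathcal{K}}

\title{\bf A short proof of the local limit theorem\\ for directed animals on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'enard, Maurel-Segala and Singh proved that large uniform directed animals on the square lattice converge locally to a heap of dominoes dropped along a random walk. They computed the marginals of this limit and showed that infinitely many of its layers are singletons. We give short self-contained proofs of these theorems, based on one classical factorization of heaps. No total ordering of the vertices, asymptotic enumeration or Lyapunov function is needed. The method also shows that the chain of layers of the limit is recurrent, whereas it had been conjectured to be transient.
\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 60C05; 82B41; Secondary 05A15; 60J10.

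\tableofcontents

\section{Introduction}

A \emph{directed animal} on the square lattice is a set of vertices, each of which can be reached from a given set of sources by north and east steps inside the set. It is a \emph{pyramid} if it has one source, and a \emph{half-pyramid} if, in addition, it stays on one side of the diagonal through that source.

The enumeration of these sets goes back to Dhar \cite{Dhar}, Nadal, Derrida and Vannimenus \cite{NDV}, and Hakim and Nadal \cite{HN}. Bijective explanations came from Gouyou-Beauchamps and Viennot \cite{GV} and from Viennot's heaps of pieces \cite{Vie}, which B\'etr\'ema and Penaud \cite{BP} turned into a particularly short solution. Arbitrary sets of sources on a line were later treated by Le Borgne and Marckert \cite{LM} and by Bacher \cite{Bac}.

On the probabilistic side, H\'enard, Maurel-Segala and Singh \cite{HMS} determined the local limits, seen from the source, of uniform pyramids and half-pyramids. The purpose of this paper is to give a simpler proof of their theorem, including both of their descriptions of the limits and their main geometric result.

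\subsection{Outline of the paper}

Section~\ref{sec:fact} contains all the combinatorics. We view an animal as a heap of dominoes and split it in two by lifting the lowest domino of a column. This yields the factorization of a pyramid into half-pyramids, and a product formula for the sum of $3^{-|\bX|}$ over the animals $\bX$ with given sources in a strip (Proposition~\ref{prop:strip}). Convergence is proved in Section~\ref{sec:limit}.

\begin{theorem*}[Theorem \ref{thm:limit}; Theorems 1 and 2 of \cite{HMS}]
Uniform pyramids converge locally to the heap built along the shaved animal walk, called the UIP. Uniform half-pyramids converge locally, up to a reflection, to the heap built along the same walk conditioned to stay non-positive.
\end{theorem*}

The reason is the following. Let $p_n$ be the number of pyramids of size $n$. A uniform one begins with $k$ prescribed half-pyramids, of total size $m$, with probability $p_{n-m}/p_n$. This is at least $3^{-m}$, because $p_{n+1}\leq 3p_n$. These lower bounds already add up to $1$, so they must be the limits. In Section~\ref{sec:markov} we turn to the description by layers.

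\begin{theorem*}[Theorem \ref{thm:marg} and Corollary \ref{cor:markov}; Theorem 3 of \cite{HMS}]
The law of each limit in a ball is given by the product formula \eqref{eq:marg}, and its layers form a Markov chain with kernel \eqref{eq:kernel}.
\end{theorem*}

Here the proof consists in subtracting the product formulas of two strips that differ by one column. Section~\ref{sec:prop} deals with the geometry of the UIP.

\begin{theorem*}[Theorem \ref{thm:saus}; Theorem 4 of \cite{HMS}]
Almost surely, infinitely many layers of the UIP are singletons. The portion between two successive such layers has infinite expected height and width.
\end{theorem*}

The first assertion comes from a first moment bound: placing one vertex on top of any finite pyramid creates a singleton layer. The same bound proves that the chain of layers is recurrent (Theorem~\ref{thm:rec}), which disproves the transience conjecture stated in Section~5.2 of \cite{HMS}.

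\subsection{Additional comments}

The proofs of \cite{HMS}, which are the only earlier ones that we know of, have four technical parts. Each is replaced here by a short argument.
\begin{itemize}
\item The total order on the vertices and the encoding of finite and infinite animals by paths give way to an induction on finite half-pyramids.
\item The singularity analysis gives way to the inequality $p_{n+1}\leq 3p_n$ and its analogue for half-pyramids.
\item The classification of all the paths that produce a given ball, by exposed vertices and cliffs, gives way to the subtraction mentioned above.
\item The Lamperti-type drift and variance estimates give way to the first moment bound.
\end{itemize}

Several ideas are borrowed from \cite{HMS}. The limit objects, and their interpretation as piles of independent half-pyramids, are due to its authors. So are three steps in the proof of Theorem~\ref{thm:limit}: the remark that a ball only depends on the first half-pyramids, the use of Fatou's lemma, and the reflection that counts non-positive pyramids. The optional stopping argument for non-integrability in Theorem~\ref{thm:saus} is also theirs.

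The combinatorial tools are classical, and we prove them only to be self-contained. Lifting a piece is a basic operation on heaps \cite{Vie,BP,Bac}, and the decompositions into half-pyramids can be found in \cite{BP}. Proposition~\ref{prop:strip} is the value at $1/3$ of generating functions that can also be computed by the methods of \cite{Bac}; related formulas for the cylinder and the line appear in \cite{NDV,HN,LM}. The inequalities of Lemma~\ref{lem:three} are known too; see \cite{Aig} for the second one, which concerns Motzkin numbers. Our contribution is to show that these tools suffice.

\section{Factorization of an animal into half-pyramids}\label{sec:fact}

\subsection{Definitions and notations}

We rotate the lattice by $45^\circ$ and work in $\Z\times\N$, where $\N=\{0,1,\dots\}$. A point $(x,y)$ is called a vertex, or a \emph{domino}, with \emph{column} $x$ and \emph{height} $y$. Its \emph{parents} are $(x\pm1,y-1)$.

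\begin{itemize}
\item A set $A\subset\Z$ is \emph{admissible} if it is finite, non-empty, and its elements have the same parity. For such a set $A=\{a_1<\dots<a_j\}$, we put
\[
\eta(A):=\prod_{i=1}^{j-1}(a_{i+1}-a_i-1)\qquad\text{and}\qquad [A]:=(A-1)\cup(A+1).
\]
\item The $r$-th \emph{layer} of $\bX\subset\Z\times\N$ is $X_r:=\{x:(x,r)\in\bX\}$, and $X_0$ is its set of \emph{sources}. The set $\bX$ is an \emph{animal} if $X_0$ is admissible and $X_{r+1}\subset[X_r]$ for all $r$, that is, if each vertex of positive height has a parent in $\bX$.
\item A \emph{pyramid rooted at $a$} is an animal with $X_0=\{a\}$; by default $a=0$. A \emph{half-pyramid rooted at $a$} is a finite pyramid rooted at $a$ whose columns are all at least $a$. The symbol $\bH_a$ always denotes such a half-pyramid. An animal is \emph{non-negative} (resp. \emph{non-positive}) if all its columns are.
\item The \emph{weight} of a family of finite animals is the sum of $3^{-|\bX|}$ over its members $\bX$.
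\end{itemize}
Following parents down to a source shows that, if an animal avoids a column $c$ and has all its sources to the right of $c$, then it lies entirely to the right of $c$.

Two distinct dominoes \emph{overlap} if their columns differ by at most $1$. A \emph{heap} is a finite set of dominoes in which overlapping dominoes have different heights, and each domino at height $y\geq1$ overlaps one at height $y-1$. We write $\ba\prec\bb$ if $\ba$ and $\bb$ overlap and $\ba$ is the lower one. The height of $\bb$ is then the number of steps in a longest $\prec$-chain ending at $\bb$. Conversely, take finitely many dominoes with prescribed columns, and orient the overlapping pairs without creating a cycle. The same rule for the heights produces the unique heap having this orientation as its relation $\prec$.

The \emph{product} $\bX\bY$ of two heaps is obtained by dropping $\bY$ on $\bX$. Formally, we take their disjoint union, keep the relations inside each of them, and declare $\ba\prec\bb$ whenever $\ba\in\bX$ overlaps $\bb\in\bY$. This product is associative. It leaves $\bX$ in place, so that infinite products make sense as increasing unions.

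A heap is \emph{strict} if any two dominoes $\ba\prec\bb$ in the same column are \emph{separated}, meaning that $\ba\prec\bb'\prec\bb$ for some $\bb'$ in an adjacent column. A finite animal is a strict heap: take for $\bb'$ a parent of $\bb$. Conversely, in a strict heap no domino sits directly on another one of its column, so each domino of positive height has a parent. Thus \emph{the finite animals are exactly the strict heaps whose set of sources is admissible}.

\subsection{Lifting a domino}

\begin{lemma}[\textbf{Lifting}]\label{lem:lift}
Fix $c\in\Z$. The strict heaps that meet column $c$ are exactly the products $\bX\bY$, where $\bX$ is a strict heap (possibly empty) avoiding column $c$ and $\bY$ is a finite pyramid rooted at $c$. The pair $(\bX,\bY)$ is unique. The sources of $\bX\bY$ are those of $\bX$, with $c$ added if and only if $\bX$ also avoids the columns $c\pm1$.
\end{lemma}

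\begin{proof}
Let $\bW$ be a strict heap meeting column $c$. Let $\bV$ consist of its lowest domino in that column and of all the dominoes reached from it by increasing $\prec$-chains. No relation goes up from $\bV$ to $\bW\setminus\bV$. Hence $\bW=\bX\bY$, where $\bX$ and $\bY$ are the heaps defined by restricting $\prec$ to $\bW\setminus\bV$ and to $\bV$. For the same reason, a domino separating two dominoes of one part belongs to that part, so $\bX$ and $\bY$ are strict. By construction $\bX$ avoids column $c$, and $c$ is the only source of $\bY$.

Conversely, let $(\bX,\bY)$ be as in the statement. If $\ba\in\bX$ and $\bb\in\bY$ share a column, then $\bb$ is not the root of $\bY$, and a parent of $\bb$ in $\bY$ separates them. So $\bX\bY$ is strict. Its lowest domino in column $c$ is the root of $\bY$, and the chains from this root reach exactly $\bY$. This proves uniqueness. The last assertion holds because the sources are the columns of the $\prec$-minimal dominoes.
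\end{proof}

Let $\bd_x$ be the heap made of one domino in column $x$. For a finite or infinite sequence of integers, put $\Phi(x_0,x_1,\dots):=\bd_{x_0}\bd_{x_1}\cdots$. An \emph{excursion from $a$} is a finite sequence which starts at $a$, never goes below $a$, and has increments in $\{1,-1,-2,\dots\}$.

\begin{proposition}[\textbf{Factorizations}]\label{prop:fact}
The following descriptions hold, with unique factors in each case.
\begin{enumerate}
\item[(i)] The finite pyramids rooted at $a$ with leftmost column $\ell$ are the products $\bH_a\bH_{a-1}\cdots\bH_\ell$.
\item[(ii)] Let $A$ be admissible, with $|A|\geq2$ and $c=\min A$. The finite animals with sources $A$ are the products $\bX\bY$, where $\bX$ is a finite animal with sources $A\setminus\{c\}$ and columns at least $c+2$, and $\bY$ is a finite pyramid rooted at $c$.
\item[(iii)] The half-pyramids rooted at $a$ are $\bd_a$, the products $\bd_a\bH_{a+1}$, and the products $\bd_a\bH_{a+1}\bH_a$.
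\end{enumerate}
Moreover, $\Phi$ is a bijection from the excursions from $a$ onto the half-pyramids rooted at $a$.
\end{proposition}

\begin{proof}
For (i), the case $\ell=a$ is the definition. If $\ell<a$, apply Lemma~\ref{lem:lift} with $c=a-1$. The product $\bX\bY$ has the single source $a$ if and only if $\bX$ has, and $\bX$ is then a half-pyramid since it avoids column $a-1$. Now iterate on $\bY$.

For (ii), Lemma~\ref{lem:lift} says that $\bX\bY$ has sources $A$ if and only if $\bX$ has sources $A\setminus\{c\}$ and avoids the columns $c-1$, $c$ and $c+1$.

For (iii), delete the root and lower the rest by one unit. What remains is either empty, or an arbitrary finite pyramid rooted at $a+1$ with leftmost column $a+1$ or $a$. Then use (i).

Finally, cut an excursion from $a$ just before its first return to $a$, if there is one. This writes it uniquely as $(a)$, $(a,e)$ or $(a,e,e')$, where $e$ and $e'$ are arbitrary excursions from $a+1$ and from $a$. These are the three cases of (iii), so $\Phi$ is a bijection by induction on the size.
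\end{proof}

\subsection{Weights and counts}

For an admissible set $A\subset[u,v]$, let $Z_{u,v}(A)$ be the weight of the finite animals with sources $A$ and all columns in $[u,v]$.

\begin{proposition}[\textbf{Weight of the animals in a strip}]\label{prop:strip}
For integers $u\leq\min A$ and $v\geq\max A$,
\begin{equation}\label{eq:strip}
Z_{u,v}(A)=(\min A-u+1)\,\eta(A)\,\frac{v-\max A+1}{v-u+3},\qquad Z_{u,\infty}(A)=(\min A-u+1)\,\eta(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $q_j:=Z_{0,j}(\{0\})$ and $q_{-1}:=0$. Iterating (iii) on the last factor writes a half-pyramid uniquely as a product of $i\geq0$ blocks of the form $\bd_0\bH_1$, followed by either $\bd_0$ or one more such block. Hence $q_j=\frac13(1+q_{j-1})\sum_{i\geq0}(q_{j-1}/3)^i$, and $q_j=\frac{j+1}{j+3}$ by induction. By (i), the finite pyramids rooted at $a$, with leftmost column $\ell$ and no column beyond $v$, have weight
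\begin{equation}\label{eq:left}
\prod_{j=v-a}^{v-\ell}q_j=\frac{(v-a+1)(v-a+2)}{(v-\ell+2)(v-\ell+3)}.
\end{equation}
The sum over $u\leq\ell\leq a$ telescopes to $(a-u+1)(v-a+1)/(v-u+3)$, which is the formula for $A=\{a\}$. If $|A|\geq2$, let $c=\min A$ and $A'=A\setminus\{c\}$. By (ii) and induction,
\[
Z_{u,v}(A)=Z_{c+2,v}(A')\,Z_{u,v}(\{c\})=\frac{\eta(A)(v-\max A+1)}{v-c+1}\cdot\frac{(c-u+1)(v-c+1)}{v-u+3},
\]
as required. The case $v=\infty$ follows by monotone convergence.
\end{proof}

For $k\geq1$, let $\cK_k$ be the set of products $\bH_0\bH_{-1}\cdots\bH_{1-k}$, that is, of finite pyramids with leftmost column $1-k$. Let $\cK_k^-$ be the subset of the non-positive ones. Taking $a=0$ and $\ell=1-k$ in \eqref{eq:left}, with $v\to\infty$ or $v=0$, we get
\begin{equation}\label{eq:mass}
\sum_{\bK\in\cK_k}3^{-|\bK|}=1\qquad\text{and}\qquad\sum_{\bK\in\cK_k^-}\binom{k+2}{2}3^{-|\bK|}=1.
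\end{equation}

Let $p_n$ and $h_n$ be the numbers of pyramids and of half-pyramids of size $n$ rooted at $0$, with generating series $P(t)$ and $H(t)$. By (i), (iii) and the case $k=1$ of \eqref{eq:mass},
\begin{equation}\label{eq:gf}
P=\frac{H}{1-H},\qquad H=t(1+H+H^2),\qquad H(1/3)=1.
\end{equation}

\begin{lemma}\label{lem:three}
For all $n\geq1$, we have $p_{n+1}\leq3p_n$ and $h_{n+1}\leq3h_n$.
\end{lemma}

\begin{proof}
From \eqref{eq:gf}, we get $(1-3t)H=t(1-H)^2$ and $(1-3t)P=t(1-H)$. So it suffices that the non-constant coefficients of $1-H$ and of $(1-H)^2$ be non-positive. This is clear for $1-H$. For its square, differentiating the equation for $H$ gives $(1-t-2tH)H'=H/t$, and the same equation gives $1-t-2tH=(1-H)(1-tH)$. Thus $(1-H)H'=(H/t)/(1-tH)$ has non-negative coefficients.
\end{proof}

\section{Local limits of directed animals}\label{sec:limit}

\subsection{The animal walk and the infinite pyramids}

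We recall the objects introduced in \cite{HMS}. Let $(\xi_n)_{n\geq1}$ be i.i.d., with $\P(\xi_n=j)=2^j/3$ for $j\in\{1,-1,-2,\dots\}$. This law is centered. The \emph{shaved animal walk} is defined by $\check S_0=0$ and
\[
\check S_{n+1}:=\max(\check S_n+\xi_{n+1},\,\check M_n-1),\qquad\text{where }\check M_n:=\min_{i\leq n}\check S_i.
\]
Put $g(m,x):=(2-m)(1-x)$. This function is harmonic for the chain $(\check M,\check S)$ killed when $\check S$ reaches $1$. Indeed, $g(m,1)=0$ and $\E[g(m,x+\xi_1)]=g(m,x)$. Moreover, for $m\leq x$, the conditional mean of $x+\xi_1$ given $x+\xi_1<m$ is $m-2$. Since $g(m,m-2)=g(m-1,m-1)$, shaving does not change the expectation. The walk $\check S^-$ \emph{conditioned to stay non-positive} is the associated Doob transform: for every non-positive path $(x_0,\dots,x_n)$,
\[
\P(\check S^-_i=x_i,\ i\leq n)=\frac{g(\min_i x_i,\,x_n)}{g(0,0)}\;\P(\check S_i=x_i,\ i\leq n).
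\]

\begin{definition}[\textbf{The infinite pyramids} \cite{HMS}]
The uniform infinite pyramid (UIP) is $\bar\bA:=\Phi(\check S_0,\check S_1,\dots)$. Its non-positive version (UIP$-$) is $\bar\bA^-:=\Phi(\check S^-_0,\check S^-_1,\dots)$. The UIP$+$, denoted by $\bar\bA^+$, is the image of $\bar\bA^-$ under $(x,y)\mapsto(-x,y)$.
\end{definition}

If $\bX=\bH_0\bH_{-1}\cdots$ is a finite or infinite product with at least $k$ factors, its \emph{trunk} $\pi_k\bX\in\cK_k$ is the product of the first $k$ of them.

\begin{proposition}[\textbf{Law of the trunks}]\label{prop:trunk}
Almost surely, $\bar\bA$ and $\bar\bA^-$ are infinite products $\bH_0\bH_{-1}\cdots$. For $\bK\in\cK_k$ and $\bK\in\cK_k^-$ respectively,
\begin{equation}\label{eq:trunk}
\P(\pi_k\bar\bA=\bK)=3^{-|\bK|},\qquad\P(\pi_k\bar\bA^-=\bK)=\binom{k+2}{2}3^{-|\bK|}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\check S$ is at its current minimum $a$, and fix an excursion from $a$ with $s$ terms, ending at $a+z$. The walk follows this excursion and then moves to $a-1$ with probability
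\[
\frac{2^z}{3^{s-1}}\,\P(\xi_1<-z)=3^{-s}.
\]
By Proposition~\ref{prop:fact}, each $\bK\in\cK_k$ is the image under $\Phi$ of exactly one concatenation of excursions from $0,-1,\dots,1-k$. The walk $\check S$ follows this concatenation and then moves to $-k$ with probability $3^{-|\bK|}$. For $\check S^-$ and $\bK\in\cK_k^-$, this is multiplied by $g(-k,-k)/g(0,0)=\binom{k+2}{2}$. For each walk, these events are disjoint, and their probabilities add up to $1$ by \eqref{eq:mass}.
\end{proof}

\begin{remark}
In \cite{HMS}, a falling domino is stopped by the two adjacent columns only. The heaps above are strict, so that rule and $\Phi$ produce the same sets.
\end{remark}

\subsection{Convergence of finite pyramids and half-pyramids}

Let $B(r):=[-r,r]\times[0,r]$. The trace on $B(r)$ of a pyramid rooted at $0$ consists of its layers $0,\dots,r$.

\begin{theorem}[\textbf{Local limits}]\label{thm:limit}
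Let $\bA^n$, $\bA^{n,-}$ and $\bA^{n,+}$ be uniform among the pyramids, the non-positive pyramids and the non-negative pyramids of size $n$. For every $r$, their traces on $B(r)$ converge in law, as $n\to\infty$, to those of $\bar\bA$, $\bar\bA^-$ and $\bar\bA^+$ respectively.
\end{theorem}

\begin{proof}
In a product $\bX=\bH_0\bH_{-1}\cdots$, the root of $\bH_{-k}$ is in column $-k$, hence at height at least $k$. Every other domino outside $\pi_k\bX$ is reached from this root by a $\prec$-chain. Therefore
\begin{equation}\label{eq:local}
\bX\cap B(r)=(\pi_k\bX)\cap B(r)\qquad\text{for }k>r.
\end{equation}
Fix $k>r$. It is enough to prove that, for every $\bK\in\cK_k$,
\begin{equation}\label{eq:liminf}
\liminf_n\P(\pi_k\bA^n=\bK)\geq\P(\pi_k\bar\bA=\bK),
\end{equation}
and likewise for $\bA^{n,-}$ and $\bar\bA^-$. Indeed, \eqref{eq:local} and Fatou's lemma then give $\liminf_n\P(\bA^n\cap B(r)=\bC)\geq\P(\bar\bA\cap B(r)=\bC)$ for each of the finitely many possible traces $\bC$. Both families of probabilities have sum $1$, which forces convergence. The case of $\bA^{n,+}$ follows by reflection.

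\medskip
\noindent\emph{Pyramids.} Let $m=|\bK|<n$. By (i), the pyramids of size $n$ with trunk $\bK$ correspond bijectively, through $\bY\mapsto\bK\bY$, to the pyramids $\bY$ of size $n-m$ rooted at $-k$. By Lemma~\ref{lem:three},
\begin{equation}\label{eq:dom}
\P(\pi_k\bA^n=\bK)=\frac{p_{n-m}}{p_n}\geq3^{-m}=\P(\pi_k\bar\bA=\bK).
\end{equation}

\noindent\emph{Non-positive pyramids.} Now $\bK\in\cK_k^-$, and $\bY$ must be non-positive. Its mirror image is a non-negative pyramid rooted at $k$, that is, a product of $j$ half-pyramids with $1\leq j\leq k+1$. Hence
\[
\P(\pi_k\bA^{n,-}=\bK)=\frac1{h_n}\sum_{j=1}^{k+1}[t^{n-m}]H^j.
\]
Among the $j$-tuples of half-pyramids of total size $n-m$, keep only those in which one component has size larger than $(n-m)/2$. This component is unique. Summing over the total size $s$ of the others, and using Lemma~\ref{lem:three}, we get
\[
[t^{n-m}]H^j\;\geq\;j\sum_{s<(n-m)/2}h_{n-m-s}\,[t^s]H^{j-1}\;\geq\;j\,3^{-m}h_n\sum_{s<(n-m)/2}3^{-s}\,[t^s]H^{j-1}.
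\]
The last sum tends to $H(1/3)^{j-1}=1$. Thus
\[
\liminf_n\P(\pi_k\bA^{n,-}=\bK)\geq3^{-m}\sum_{j=1}^{k+1}j=\P(\pi_k\bar\bA^-=\bK).\qedhere
\]
\end{proof}

\begin{remark}[Speed of convergence]
By \eqref{eq:dom}, the total variation distance between the laws of $\bA^n\cap B(r)$ and $\bar\bA\cap B(r)$ is at most $\P(|\pi_{r+1}\bar\bA|\geq n)$. For $0\leq s<1$, Markov's inequality bounds this by $(1-H(s/3)^{r+1})/(1-s^n)$. Also $(1-H)^2=(1-3t)(1+H+H^2)\leq3(1-s)$ at $t=s/3$. Choosing $s=1-1/n$ shows that the distance is at most $3(r+1)/\sqrt n$.
\end{remark}

\section{Markov property}\label{sec:markov}

The \emph{Boltzmann half-pyramid} (BHP) is the random half-pyramid equal to each $\bH_0$ with probability $3^{-|\bH_0|}$. We associate with each random pyramid a function of admissible sets:
\[
w(A):=\begin{cases}
(\min A+1)\,\eta(A)&\text{for the BHP},\\
\eta(A)&\text{for the UIP},\\
\frac12(\min A+1)(\max A+2)\,\eta(A)&\text{for the UIP}+.
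\end{cases}
\]

\begin{theorem}[\textbf{Marginals in a ball}]\label{thm:marg}
Let $\bX$ be the BHP, the UIP or the UIP$+$. Let $\bC$ be a pyramid of height exactly $r$, assumed non-negative in the first and third cases. Then
\begin{equation}\label{eq:marg}
\P(\bX\cap B(r)=\bC)=\frac{w(C_r)}{3^{|\bC|-|C_r|}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $A=C_r$ and $\lambda=3^{|A|-|\bC|}$. A finite pyramid with trace $\bC$ is specified by its layers $r,r+1,\dots$, which form an arbitrary finite animal with sources $A$. So, if the columns of $\bC$ lie in $[u,v]$, the finite pyramids with trace $\bC$ and columns in $[u,v]$ have weight $\lambda Z_{u,v}(A)$. Taking $u=0$ and $v=\infty$ settles the case of the BHP.

Now let $k=r+2$. By \eqref{eq:local} and \eqref{eq:trunk}, $\P(\bar\bA\cap B(r)=\bC)$ is the weight of the finite pyramids with trace $\bC$ and leftmost column exactly $1-k$. By \eqref{eq:strip}, it equals
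\[
\lambda\big(Z_{1-k,\infty}(A)-Z_{2-k,\infty}(A)\big)=\lambda\,\eta(A).
\]
For non-positive $\bC$, we have $Z_{u,0}(A)=\eta(A)(1-\max A)\big(1-\frac{2-\min A}{3-u}\big)$. In the same way,
\[
\P(\bar\bA^-\cap B(r)=\bC)=\binom{k+2}{2}\lambda\big(Z_{1-k,0}(A)-Z_{2-k,0}(A)\big)=\frac\lambda2\,(1-\max A)(2-\min A)\,\eta(A).
\]
Reflecting gives the formula for the UIP$+$.
\end{proof}

\begin{corollary}[\textbf{The chains of layers}]\label{cor:markov}
Set $w(\emptyset)=1$ for the BHP, and $w(\emptyset)=0$ for the UIP and the UIP$+$. In each case, the layers form a Markov chain whose transitions from a non-empty state $A$ are
\begin{equation}\label{eq:kernel}
Q(A,B)=\frac{w(B)}{3^{|A|}\,w(A)}.
\end{equation}
Here $B\subset[A]$ for the UIP, and $B\subset[A]\cap\N$ otherwise. The chain of the BHP is absorbed at $\emptyset$, and the other two are irreducible.
\end{corollary}

\begin{proof}
Divide \eqref{eq:marg} at height $r+1$ by \eqref{eq:marg} at height $r$. For the BHP and $B=\emptyset$, the numerator is instead $\P(\bX=\bC)=3^{-|\bC|}$. As for irreducibility, any state can be reached by choosing the largest possible $B$ for a suitable number of steps, and then passing to a subset.
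\end{proof}

\section{Some properties of the UIP}\label{sec:prop}

In this section, $(\bar A_n)$ is the chain of layers of the UIP and $Q$ is its kernel. By \eqref{eq:kernel}, $Q$ is invariant under translations and under reflection.

\subsection{Sausaging}

Let $\Delta_n:=\max\bar A_n-\min\bar A_n$. A \emph{pinching time} is an integer $n\geq1$ such that $\Delta_n=0$. We denote the first one by $T$, with $T=\infty$ if there is none.

\begin{theorem}[\textbf{Sausaging}]\label{thm:saus}
Almost surely, there are infinitely many pinching times. Moreover, $\E[T]=\E[\max_{n<T}\Delta_n]=\infty$.
\end{theorem}

\begin{proof}
Let $N$ be the number of pinching times. Take any finite pyramid $\bC$, say of height $r$. There are at least two ways to add a single vertex at height $r+1$. By \eqref{eq:marg}, each resulting pyramid is the trace of $\bar\bA$ on $B(r+1)$ with probability $3^{-|\bC|}$, and $r+1$ is then a pinching time. All these pyramids are distinct, so \eqref{eq:mass} gives
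\begin{equation}\label{eq:green}
\E[N]\;\geq\;2\sum_{\bC}3^{-|\bC|}\;=\;2\sum_{k\geq1}1\;=\;\infty.
\end{equation}
By the strong Markov property and translation invariance, $\P(N\geq j)=\P(T<\infty)^j$. Hence $\P(T<\infty)=1$, and $N=\infty$ almost surely.

For the second assertion, let $u<\min A$. Removing the bottom layer of an animal shows that
\[
Z_{u,\infty}(A)\geq3^{-|A|}\sum_{\emptyset\neq B\subset[A]}Z_{u,\infty}(B).
\]
By \eqref{eq:strip}, this reads $\min A\geq\sum_BQ(A,B)\min B$. So $\min\bar A_n$ is a supermartingale and, by symmetry, $\Delta_n$ is a submartingale. We conclude as in \cite{HMS}. If $\max_{n<T}\Delta_n$ were integrable, dominated convergence would give $0<\E[\Delta_1]\leq\E[\Delta_{n\wedge T}]\to0$, a contradiction. Since $\Delta_n\leq2n$, the time $T$ is not integrable either.
\end{proof}

\subsection{Recurrence of the chain of layers}

Theorem~\ref{thm:saus} says that the chain of layers is recurrent up to translation. Restricting \eqref{eq:green} to a strip removes this qualification.

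\begin{theorem}[\textbf{Recurrence}]\label{thm:rec}
Almost surely, $(\bar A_n)$ visits every admissible subset of $\Z$ infinitely often.
\end{theorem}

\begin{proof}
Let $\{U_j\}$ be the layer at the $j$-th pinching time, and $U_0=0$. Then $(U_j)$ is a symmetric random walk on $\Z$. By irreducibility, it suffices to show that this walk is recurrent.

For $d\geq1$, let $N_d$ be the number of pinching times $n$ such that $\bar A_0,\dots,\bar A_{n-1}\subset[-d,d]$. The argument for \eqref{eq:green}, applied to the pyramids with columns in $[-d,d]$, gives
\[
\E[N_d]\geq2Z_{-d,d}(\{0\})=\frac{2(d+1)^2}{2d+3}\geq d.
\]
On the other hand, $N_d$ is at most the first index $j$ such that $|U_j-U_{j-1}|>2d$, and this index has mean $1/\P(|U_1|>2d)$. Thus $\P(|U_1|>2d)\leq1/d$ for all $d$. The characteristic function $\varphi$ of $U_1$ is real, and for some constant $c$,
\[
1-\varphi(\theta)\leq\E\big[\min(2,\theta^2U_1^2/2)\big]=\theta^2\int_0^{2/|\theta|}x\,\P(|U_1|>x)\,dx\leq c\,|\theta|.
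\]
By Fatou's lemma, $\int_{-\pi}^{\pi}(1-s\varphi(\theta))^{-1}d\theta\to\infty$ as $s\uparrow1$. This is the recurrence criterion of Chung and Fuchs \cite{CF}: the integral equals $2\pi\sum_js^j\,\P(U_j=0)$, so the expected number of returns to $0$ is infinite.
\end{proof}

\end{document}
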